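\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{propose}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notations}[thm]{Notations}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Spec}{{\rm Spec}\,}
\newcommand{\ord}{{\rm ord}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Fb}{{\overline{\mathbb F}}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Uniform constructibility of Hilbert-Kunz multiplicity]
{Uniform constructibility of Hilbert-Kunz multiplicity and Characteristic $0$}
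\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a family of pairs $(R,I)$ over a finitely generated $\Z$-algebra, where $I$ has finite colength and $R$ is of any dimension, graded or not. We prove that, modulo $p$, the points at which the Hilbert-Kunz multiplicity exceeds its generic value by more than $\eps$ lie on a hypersurface of degree $O(\eps^{-2})$, {\em independently of $p$}.

It follows that the HK multiplicity and the HK density function are within $\eps$ of constructible functions whose complexity does not grow with $p$. Their limits along an ultrafilter are invariants of pairs over $\C$ which vary algebraically; in particular the limit multiplicity is Zariski upper semicontinuous.

Up to a set of reductions of density zero, the existence of $e_{HK}^{\infty}(R,I)$ is thereby reduced to number fields, and is proved for the generic hypersurface of every degree and dimension. The same method shows that every limit $F$-signature function of a reduced hypersurface has a Lipschitz derivative.
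\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a finitely generated algebra of dimension $d$ over a field $k$ of characteristic $p>0$, and let $I\subset R$ be an ideal of finite colength. For a power $q$ of $p$, write $I^{[q]}=(x^q\mid x\in I)$. By Monsky [Mo1], the {\em Hilbert-Kunz multiplicity}
$$e_{HK}(R,I)=\lim_{q\to\infty}\frac{\dim_kR/I^{[q]}}{q^d}$$
exists. When $R$ is standard graded, $I$ is homogeneous and $d\geq 2$, Trivedi [T2] showed that it is the integral of a continuous compactly supported function, the {\em HK density function}
$$f(R,I)(x)=\lim_{q\to\infty}\frac{\dim_k(R/I^{[q]})_{\lfloor xq\rfloor}}{q^{d-1}}.$$

A pair $(R,I)$ in characteristic $0$ has a spread over a finitely generated domain $A$, and so a reduction $(R_s,I_s)$ at each closed point $s\in\Spec A$. The candidates for the two invariants in characteristic $0$, as formulated in [T3], are
\begin{equation}\label{limit}
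e^{\infty}_{HK}(R,I)=\lim_{s\to s_0}e_{HK}(R_s,I_s),\qquad
f^{\infty}(R,I)=\lim_{s\to s_0}f(R_s,I_s).
\end{equation}
Here $s$ tends to the generic point $s_0$, and functions are compared in the sup norm $\|\cdot\|$. The first limit is known to exist for curves [T1], diagonal hypersurfaces [GM] and Segre products of curves [T3], among other cases; see [CR] for recent computations.

The general results about (\ref{limit}) concern the exponent $q$. Following a question in [BLM], it is proved in [T3] that one may fix $q=p^m$ for any $m\geq d-1$. Smirnov [Sm] proved uniform convergence in families, which allows $q=p$, and deduced upper semicontinuity in each fixed characteristic.

Two things still vary in (\ref{limit}): the prime $p$, and the position of $s$ in the fiber $\Spec A/pA$. The length of $R_s/I_s^{[p]}$ is a constructible function on this fiber, but the determinants which control it have degree about $p^{d+1}$. They could vanish at every $\F_p$-point, and almost all closed points of $\Spec A$ are $\F_p$-points. Moreover many invariants defined by Frobenius do jump along loci whose degree grows with $p$; the $p$-rank of an elliptic curve is the standard example.

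\vspace{5pt}
\noindent{\bf Question}. Can conditions of unbounded degree on $s$, such as supersingularity or $t(s)\in\F_p$ for a parameter $t$, force a jump of $e_{HK}(R_s,I_s)$ which survives as $p\to\infty$?
\vspace{5pt}

We show that they cannot, for rings of any dimension and with any singularities.

Fix $d\geq1$. By a {\em family} over a Noetherian ring $A$ we mean a finitely generated $A$-algebra $R$ with fibers of dimension at most $d$, together with an ideal $I$ such that $R/I$ is finite over $A$. The family is {\em graded} if $R$ is standard graded over $A$, $I\subset R_+$ is homogeneous and $d\geq2$. For a point $s$ of positive characteristic, closed or not, we put
$$e(s)=e_{HK}(R_s,I_s),\qquad f_s=f(R_s,I_s).$$
We always normalize by the fixed $d$, so a fiber of smaller dimension contributes $0$.

\begin{thm}\label{t1}
Let $(R,I)$ be a family over a finitely generated domain $A$ of characteristic $0$ and dimension $r+1$. There are a polynomial subring $\Z[t]=\Z[t_1,\ldots,t_r]\subset A$, a nonzero $h\in\Z[t]$ with $A_h$ finite \'etale over $\Z[t]_h$, and a constant $C$, such that the following hold for every prime $p$. Here $s$ denotes a closed point of $\Spec A_h/pA_h$, and $\eta_s$ is the generic point of the component containing $s$.
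\begin{enumerate}
\item For every $\eps>0$ there is a nonzero $g\in\F_p[t]$ of degree at most $C/\eps^2$ such that
$$0\leq e(s)-e(\eta_s)\leq\eps\quad\mbox{whenever}\quad g(s)\neq0.$$
\item If $r=1$, then $\displaystyle\sum_s\,[k(s):\F_p]\,\bigl(e(s)-e(\eta_s)\bigr)^2\leq C$.
\item If the family is graded, then $\|f_s-f_{\eta_s}\|^2\leq C\,\bigl(e(s)-e(\eta_s)\bigr)$.
\end{enumerate}
\end{thm}

Polynomials of bounded degree pass to characteristic $0$. Let $\sU$ be a nonprincipal ultrafilter on the set of primes. The ultraproduct $K$ of the fields $\Fb_p$ is isomorphic to $\C$. Taking (\ref{limit}) along $\sU$ defines invariants $e^{\sU}_{HK}$ and $f^{\sU}$ of pairs over $K$ (Definition~\ref{dU}), which equal $e^\infty_{HK}$ and $f^\infty$ whenever these exist. This much is formal. In general such limits have no relation to the Zariski topology: the supersingular $j$-invariants give a subset of $K$ which is neither finite nor cofinite. For the Hilbert-Kunz invariants we prove the following.

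\begin{thm}\label{t2}
Let $(R,I)$ be a family over an affine scheme $S$ of finite type over $K$.
\begin{enumerate}
\item For every real $a$, the set $\{s\in S(K)\mid e^{\sU}_{HK}(R_s,I_s)\geq a\}$ is Zariski closed.
\item For every $\eps>0$, $S$ has a finite partition into locally closed sets, on each of which $e^{\sU}_{HK}$ varies by at most $\eps$. For a graded family the same holds for $f^{\sU}$.
\end{enumerate}
\end{thm}

The second assertion has a form which involves no choices.

\begin{cor}\label{c1}
Let $(R,I)$ be a family over a closed subscheme $S$ of an affine space over $\Z$, and let $\eps>0$. There is an integer $\Lambda$ with the following property. For every prime $p\geq\Lambda$, the set $S(\Fb_p)$ has a partition into at most $\Lambda$ subsets, each defined by at most $\Lambda$ equations and inequations of degree at most $\Lambda$, on each of which $e(s)$ varies by at most $\eps$. For a graded family the same holds for $f_s$.
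\end{cor}

We return to (\ref{limit}). A set of closed points of $\Spec A$ has {\em density one} if its proportion among the points with $\#k(s)\leq X$ tends to $1$ as $X\to\infty$.

\begin{cor}\label{c2}
In the situation of Theorem~\ref{t1}, there is a set $\Sigma$ of closed points, of density one, with the following properties.
\begin{enumerate}
\item $e(s)-e(\eta_s)\leq p^{-1/3}$ for $s\in\Sigma$, where $p={\rm char}\,k(s)$.
\item Suppose that $e^\infty_{HK}(R_x,I_x)$ exists for a Zariski dense set of closed points $x$ of $\Spec(A\otimes\Q)$. Then $e(s)$ converges as $p\to\infty$ with $s\in\Sigma$. For a graded family, the corresponding assertion holds for density functions.
\end{enumerate}
\end{cor}

Thus, up to a set of density zero, the existence problem over arbitrary fields of characteristic $0$ reduces to the problem over number fields. For generic hypersurfaces we get an unconditional result. Let $\gamma_{n,D}$ be the limit HK multiplicity of $x_1^D+\cdots+x_n^D$, which exists and is computed in [GM].

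\begin{thm}\label{t3}
Let $n\geq3$ and $D\geq2$. Let $F\in\C[x_1,\ldots,x_n]$ be a form of degree $D$ whose coefficients are algebraically independent over $\Q$. Then the HK multiplicities of the reductions of $\C[x]/(F)$, with respect to the graded maximal ideal, converge to $\gamma_{n,D}$ along a set of closed points of density one.

Moreover, the average of $|e_{HK}(\F_p[x]/(G))-\gamma_{n,D}|$ over all nonzero forms $G\in\F_p[x]$ of degree $D$ is $O(p^{-1/2})$.
\end{thm}

The proof of Theorem~\ref{t1} rests on Proposition~\ref{key}. We restrict the family to a line with coordinate $\lambda$. A jump by $\eps$ at $\lambda=0$ produces about $\eps q^d$ torsion summands in $R/I^{[q]}$. Frobenius powers are stable under differentiation with respect to $\lambda$, and this forces a typical summand to have length at least a constant times $\eps q$. A determinant of degree $O(q^{d+1})$ therefore vanishes to order at least a constant times $\eps^2q^{d+1}$, and the powers of $q$ cancel.

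Differentiating a membership in a Frobenius power is a familiar device for $F$-pure thresholds, for instance in [BS]. Differentiation in the direction of a parameter is used for Seshadri constants in [EKL]. Ultraproducts were brought into tight closure theory by Schoutens [Sc].

In Section~4 we apply the same argument to the equation of a hypersurface in place of $\lambda$. It shows that the corners of the $F$-signature function of a reduced hypersurface have size $O(1/p)$, and that every limit of such functions has a Lipschitz derivative (Theorem~\ref{t4}).

\begin{rmk}
We do not prove that the limits (\ref{limit}) exist in general. Two points are left undecided: whether the generic values $e(\eta_s)$ converge as $p\to\infty$ for an arbitrary family, and whether the polynomials $g$ of Theorem~\ref{t1} can be taken to be the reductions of a single polynomial. In particular we do not claim that $e^{\sU}_{HK}$ is independent of $\sU$.
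\end{rmk}

\section{A key proposition}

A {\em higher derivation} of a $k$-algebra $R$ is a $k$-algebra homomorphism
$$\theta=\sum_{j\geq0}\theta_jT^j:R\longrightarrow R[[T]]\quad\mbox{with}\quad\theta_0={\rm id}.$$

\begin{lemma}\label{blocks}
Let $R$ be an algebra over a field $k$ of characteristic $p$, with a higher derivation $\theta$. Let $I\subset R$ be an ideal, $M=R/I^{[q]}$, $u\in R$ and $w=\theta_1(u)$. Suppose that $\bar M=M/uM$ is finite dimensional. For $a\geq0$, let $N(a)$ be the dimension of the image $V_a$ of $(0:_Mu^a)$ in $\bar M$. If $0\leq m\leq a$, $m<q$ and $p\nmid\binom am$, then
$$N(a)-N(a-m)\leq m\,\dim_kM/(u,w)M.$$
\end{lemma}

\begin{proof}
We have $\theta(x^q)\equiv x^q\pmod{T^q}$ for all $x\in R$. Since $m<q$, it follows that $\theta_m(I^{[q]})\subset I^{[q]}$.

Suppose $u^ax\in I^{[q]}$. Write $\theta(u)=u+T\omega$, where $\omega\equiv w\pmod T$. Then
$$\theta(u^ax)=\sum_j\binom aj u^{a-j}T^j\omega^j\theta(x).$$
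Only the terms with $j\leq m$ contribute to the coefficient of $T^m$, and those with $j<m$ are divisible by $u^{a-m+1}$. Hence, for some $x'\in R$,
$$u^{a-m}\left(\binom am w^mx+ux'\right)=\theta_m(u^ax)\in I^{[q]}.$$
This says that $w^mV_a\subset V_{a-m}$. Therefore
$$N(a)-N(a-m)\leq\dim_k(0:_{\bar M}w^m)=\dim_k\bar M/w^m\bar M\leq m\dim_k\bar M/w\bar M.\qedhere$$
\end{proof}

Note that if $M$ is a direct sum of a module without $u$-torsion and modules $k[u]/(u^{a_i})$ with $a_i\geq1$, then $N(a)=\#\{i\mid a_i\leq a\}$.

\begin{notations}\label{std}
In the rest of this section, $B$ is a finitely generated domain of characteristic $0$, $r\geq1$, and
$$A=B[t_1,\ldots,t_r]_h,\qquad P=A[y_1,\ldots,y_d],$$
where $h\in B[t]$ is nonzero. A family $(R,I)$ over $A$ is {\em in normal form} if
\begin{enumerate}
\item $R$ is a domain which contains $P$ and is finite over $P$, and $y_1,\ldots,y_d\in I$;
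\item there are a subring $R^\circ=P[z]\cong P[Z]/(G)$ of $R$, with $G$ monic, and an element $c\in P$, such that $cR\subset R^\circ$ and $c\in G'(z)R^\circ$;
\item some coefficient of $c$, as a polynomial in $y$, is a unit of $A$.
\end{enumerate}
\end{notations}

The next lemma provides higher derivations in all characteristics at once.

\begin{lemma}\label{flow}
For a family in normal form, there is a $B$-algebra homomorphism $\Theta:R\to R[[T_1,\ldots,T_r]]$ which is the identity modulo $(T)=(T_1,\ldots,T_r)$ and satisfies $\Theta(t_i)=t_i+c^2T_i$.
\end{lemma}

\begin{proof}
Define $\Theta$ on $P$ by the given formula and by $\Theta(y_j)=y_j$. This is possible because the image of $h$ is a unit. For $x\in P$ we have $\Theta(x)\equiv x$ modulo $c^2(T)P[[T]]$.

Write $c=bG'(z)$ with $b\in R^\circ$, and let $G^\Theta$ be obtained by applying $\Theta$ to the coefficients of $G$. Taylor expansion gives
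$$G^\Theta(z+bcW)=c^2\bigl(W+W^2\beta(W)+\alpha(W)\bigr),$$
where $\beta\in R^\circ[W]$ and $\alpha$ is a polynomial with coefficients in $(T)R^\circ[[T]]$. By Hensel's lemma, the expression in brackets has a root $W\in(T)R^\circ[[T]]$. Setting $\Theta(z)=z+bcW$ extends $\Theta$ to $R^\circ$, and
$$\Theta(x)\equiv x\pmod{c\,(T)R^\circ[[T]]}\quad\mbox{for all}\quad x\in R^\circ.$$
In particular $\Theta(c)=c\upsilon$, for a unit $\upsilon\equiv1\pmod{(T)}$ of $R^\circ[[T]]$. So $\Theta$ extends to a homomorphism $R^\circ_c\to R^\circ_c[[T]]$, and $R\subset R^\circ_c$.

For $x\in R$, the congruence applied to $cx\in R^\circ$ gives $\Theta(cx)\in cR[[T]]$. Hence $\Theta(x)=\Theta(cx)/(c\upsilon)$ lies in $R[[T]]$.
\end{proof}

Let $B\to k$ be a homomorphism to an algebraically closed field of characteristic $p>0$, under which $h$ remains nonzero. We write $A_k$, $P_k$, $R_k$ for the base changes, $\eta$ for the generic point of $\Spec A_k$, and
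$$\ell_q(s)=\dim_{k(s)}R_s/I_s^{[q]}\quad\mbox{for}\quad s\in\Spec A_k.$$

\begin{propose}\label{key}
For a family in normal form there are constants $C_1$ and $C_2$, independent of $B\to k$ and of $q$, with the following property. There is a nonzero $\Delta_q\in k[t]$ with $\deg\Delta_q\leq C_1q^{d+1}$ such that, at every $s\in k^r$ with $h(s)\neq0$,
$$\ord_s\Delta_q\ \geq\ \frac{\bigl(\ell_q(s)-\ell_q(\eta)\bigr)^2}{2C_2\,q^{d-1}}.$$
\end{propose}

\begin{proof}
Fix a presentation of $R$ as a $P$-module, with $\nu$ generators and relation matrix $\Psi$. Fix $\nu\times\nu$ matrices $\Phi_i$ over $P$ which lift multiplication by a finite set of generators of $I$. Choose integers $b\geq 0$ and $C_0\geq1$ such that $h^b\Psi$ and all $h^b\Phi_i$ have entries in $B[t,y]$, of degree at most $C_0$ in $t$.

The module $\sM=R_k/(IR_k)^{[q]}$ is the quotient of
$$\bigl(P_k/(y_1^q,\ldots,y_d^q)\bigr)^\nu\cong A_k^{\nu q^d}$$
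by the $P_k$-submodule spanned by the columns of $h^b\Psi$ and of the matrices $(h^b\Phi_i)^q$. So $\sM$ has a presentation matrix over $A_k$ with $\nu q^d$ rows, whose entries are polynomials in $t$ of degree at most $C_0q$. This matrix has generic rank $\rho=\nu q^d-\ell_q(\eta)$. Let $\Delta_q$ be a nonzero $\rho\times\rho$ minor. Its degree is at most $C_1q^{d+1}$, where $C_1=\nu C_0$.

Fix $s$ and put $\delta=\ell_q(s)-\ell_q(\eta)$. Choose a nonzero $v\in k^r$ such that $\Delta_q(s+\lambda v)$ has order exactly $\ord_s\Delta_q$ at $\lambda=0$. The presentation matrix still has generic rank $\rho$ on this line. Hence, over $\sO=k[\lambda]_{(\lambda)}$,
\begin{equation}\label{smith}
\sM\otimes\sO\cong\sO^{\ell_q(\eta)}\oplus\bigoplus_{i=1}^{\delta}\sO/(\lambda^{a_i}),
\qquad\sum_ia_i\leq\ord_s\Delta_q,
\end{equation}
where $1\leq a_1\leq\cdots\leq a_\delta$.

Substituting $T_i=v_iT$ in Lemma~\ref{flow} gives a higher derivation of $R_k$. It fixes the affine linear functions of $t$ which vanish on the line. So it induces a higher derivation $\theta$ on the restriction of $R_k$ to the line, with $\theta_1(\lambda)=c^2$. Lemma~\ref{blocks}, with $u=\lambda$ and $m=a<q$, now gives
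$$\#\{i\mid a_i\leq a\}\leq a\,\dim_kR_s/(I_s^{[q]},c^2).$$

By Notations~\ref{std}(3), the image $c_s$ of $c$ in $k[y]$ is nonzero. Passing to an initial ideal, we get
$$\dim_kk[y]/(y_1^q,\ldots,y_d^q,c_s^2)\leq2(\deg_yc)\,q^{d-1}.$$
As $R_s$ has $\nu$ generators over $k[y]$, we conclude that
\begin{equation}\label{count}
\#\{i\mid a_i\leq a\}\leq C_2\,a\,q^{d-1},\quad\mbox{where}\quad C_2=\nu(1+2\deg_yc).
\end{equation}
This also holds for $a\geq q$, because $\delta\leq\nu q^d$. Taking $a=a_i$ in (\ref{count}) gives $a_i\geq i/(C_2q^{d-1})$. Summing over $i$ and using (\ref{smith}) proves the proposition.
\end{proof}

\begin{cor}\label{stdcor}
For a family in normal form and $\eps>0$, there is a nonzero $g\in k[t]$ of degree at most $2rC_1C_2/\eps^2$ which vanishes at every $k$-point $s$ of $\Spec A_k$ with $e(s)-e(\eta)>\eps$. If $r=1$, then $\sum_s(e(s)-e(\eta))^2\leq2C_1C_2$.
\end{cor}

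\begin{proof}
The polynomials of bounded degree form a finite dimensional space, so it is enough to treat a finite set of such points. For $q$ large, $\ell_q(s)-\ell_q(\eta)>\eps q^d$ at each of them. Then $\Delta_q$ vanishes at each of them to order at least $\eps^2q^{d+1}/(2C_2)$. The first assertion now follows from Lemma~\ref{root} (in the Appendix).

If $r=1$, the sum of the orders of $\Delta_q$ over any finite set of points is at most $\deg\Delta_q$. Dividing by $q^{d+1}$ and letting $q\to\infty$ gives the second assertion.
\end{proof}

\section{Hilbert-Kunz multiplicity in families and reduction mod $p$}

\begin{rmk}\label{basic}
We use two standard facts about an arbitrary family.
\begin{enumerate}
\item If $s$ is a specialization of $\eta$ and both have characteristic $p$, then $e(s)\geq e(\eta)$. In the graded case $f_s\geq f_\eta$ pointwise. Indeed the lengths in question are fiber dimensions of finite modules over $A/pA$.
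\item The limit of $q^{-d}\dim M/I_s^{[q]}M$ is additive on short exact sequences of finite $R_s$-modules $M$, and it vanishes when $\dim M<d$ ([Mo1]).
\end{enumerate}
\end{rmk}

For Theorem~\ref{t2} we need a relative version of Theorem~\ref{t1}.

\begin{thm}\label{rel}
Let $B\subset A$ be finitely generated domains of characteristic $0$, and let $(R,I)$ be a family over $A$. There are a polynomial subring $B[t]=B[t_1,\ldots,t_r]\subset A$, a nonzero $h\in B[t]$ with $A_h$ finite \'etale over $B[t]_h$, and a constant $C$, with the following properties.

Let $B\to k$ be a homomorphism to an algebraically closed field of positive characteristic. Let $s$ range over the $k$-points of $\Spec(A_h\otimes_Bk)$, and let $\eta_s$ be the generic point of the component containing $s$. Then
\begin{enumerate}
\item $e(s)\leq C$;
\item for every $\eps>0$ there is a nonzero $g\in k[t]$ of degree at most $C/\eps^2$ which vanishes at all $s$ with $e(s)-e(\eta_s)>\eps$;
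\item if $r=1$, then $\sum_s(e(s)-e(\eta_s))^2\leq C$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $t_1,\ldots,t_r\in A$ forming a transcendence basis over $B$. Since the characteristic is $0$, there is an $h$ such that $A_h$ is finite \'etale over $A_0=B[t]_h$. We are free to replace $h$ by a nonzero multiple. We may assume that $h$ is nonzero in $k[t]$, as otherwise there are no points $s$.

Regard $(R_h,I_h)$ as a family over $A_0$, and let $e_0$ denote its HK multiplicity function. The components of $\Spec(A_h\otimes k)$ are disjoint, and each is finite \'etale over $\Spec(A_0\otimes k)$. Let $\eta$ be the generic point and $\tau$ a $k$-point of the latter scheme. Then
$$e_0(\tau)=\sum_{s\mapsto\tau}e(s),\qquad
e_0(\tau)-e_0(\eta)=\sum_{s\mapsto\tau}\bigl(e(s)-e(\eta_s)\bigr).$$
All the summands are nonnegative. So it suffices to prove (1)--(3) for $e_0$.

Choose a filtration of $R_h$ by ideals, with successive quotients $R_i=R_h/{\mathfrak p}_i$ for primes ${\mathfrak p}_1,\ldots,{\mathfrak p}_m$. By generic freeness we may assume that each $R_i$ is free over $A_0$, and we discard those which have become zero. The filtration then restricts to every fiber. By Remark~\ref{basic}(2), $e_0=\sum_ie_i$, where $e_i$ is the function attached to $(R_i,IR_i)$.

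By Noether normalization we may also assume that $R_i$ is finite over a polynomial subring $P=A_0[y_1,\ldots,y_{d_i}]$, where $d_i\leq d$. If $d_i<d$, then $e_i=0$. Suppose $d_i=d$. As $R_i/IR_i$ is finite over $A_0$, some monic polynomial of positive degree in $y_j$ lies in $IR_i$. Replacing $y_j$ by this polynomial, we get $y_j\in IR_i$. Now $e_i$ is at most the number of generators of $R_i$ over $P$, which proves (1). If $r=0$ there is nothing more to prove.

Let $z\in R_i$ be a primitive element for the extension of fraction fields of $P\subset R_i$. After multiplying $z$ by a nonzero element of $P$, its minimal polynomial $G$ has coefficients in $P$. Both $R_i/P[z]$ and $P[z]/(G'(z))$ are finite torsion $P$-modules, so some nonzero $c\in P$ kills them. After changing $h$ once more, a coefficient of $c$ is a unit of $A_0$. Thus $(R_i,IR_i)$ is in normal form.

If $e_0(\tau)-e_0(\eta)>\eps$, then $e_i(\tau)-e_i(\eta)>\eps/m$ for some $i$. Hence the product of the polynomials given by Corollary~\ref{stdcor} for $\eps/m$ satisfies (2). Assertion (3) follows from the same corollary and the Cauchy-Schwarz inequality.
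\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Apply Theorem~\ref{rel} with $B=\Z$ and $k=\Fb_p$. The set of points $t(s)\in\Fb_p^{\,r}$ with $e(s)-e(\eta_s)>\eps$ is Galois stable. So the space of polynomials of degree at most $C/\eps^2$ vanishing on it is defined over $\F_p$. This gives (1), and (2) is Theorem~\ref{rel}(3).

In the graded case, $f_s-f_{\eta_s}$ is nonnegative and has integral $e(s)-e(\eta_s)$. By Lemma~\ref{lip} (in the Appendix) it is $2L$-Lipschitz, for a constant $L$ depending only on the family. The region under its graph therefore contains a triangle of height $\|f_s-f_{\eta_s}\|$ and base $\|f_s-f_{\eta_s}\|/(2L)$. Hence
\begin{equation}\label{sup}
\|f_s-f_{\eta_s}\|^2\leq4L\,\bigl(e(s)-e(\eta_s)\bigr),
\end{equation}
which proves (3). Note that (\ref{sup}) holds equally in the setting of Theorem~\ref{rel}.
\end{proof}

\begin{defn}\label{dU}
Let $(R,I)$ be a pair over $K=\prod_{\sU}\Fb_p$, and choose a spread over a finitely generated subring $B\subset K$. As $B$ is finitely presented, the inclusion $B\subset K$ is induced by homomorphisms $b_p:B\to\Fb_p$, defined for $\sU$-almost all $p$. Put
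$$e^{\sU}_{HK}(R,I)=\lim_{\sU}e(b_p),\quad\mbox{and, in the graded case,}\quad f^{\sU}(R,I)=\lim_{\sU}f_{b_p}.$$
\end{defn}

Every dense open subset of $\Spec B$ contains $b_p$ for $\sU$-almost all $p$. So the first limit is finite, by Theorem~\ref{rel}(1). The second limit exists in the sup norm, by Lemma~\ref{lip} and the Arzel\`a-Ascoli theorem. The limits agree with those in (\ref{limit}) when the latter exist. They do not depend on the spread, since two spreads become isomorphic after enlarging $B$.

\begin{proof}[Proof of Theorem~\ref{t2}]
Write $e^{\sU}(s)$ and $f^{\sU}_s$ for the invariants of the fiber at $s\in S(K)$.

\vspace{3pt}
\noindent{\bf Claim}. For every irreducible closed $Y\subset S$ there is a real number $e_Y$ such that $e^{\sU}\geq e_Y$ on $Y(K)$ and, for every $\eps>0$, $e^{\sU}\leq e_Y+\eps$ on a dense open subset of $Y$. In the graded case, this open set can be chosen so that $f^{\sU}$ is within $\eps$ of a fixed function on it.
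\vspace{3pt}

Give $Y$ its reduced structure. Spread out $Y$ and the family on it, obtaining finitely generated domains $B\subset A$ with $B\subset K$ and $Y=\Spec(A\otimes_BK)$. Let $Y_p$ be the fiber of $\Spec A$ at $b_p$. It is irreducible for $\sU$-almost all $p$; let $\eta_p$ be its generic point.

The set $Y(K)$ is the ultraproduct of the sets $Y_p(\Fb_p)$. If $s\in Y(K)$ is represented by $(s_p)$, then $e^{\sU}(s)=\lim_{\sU}e(s_p)$. Put $e_Y=\lim_{\sU}e(\eta_p)$. The lower bound follows from Remark~\ref{basic}(1).

Theorem~\ref{rel} gives $t$ and $h$, and nonzero polynomials $g_p\in\Fb_p[t]$ of degree at most $C/\eps^2$. Since their degrees are bounded, the $g_p$ define a nonzero polynomial $g\in K[t]$. The functions $t_1,\ldots,t_r$ on $Y$ are algebraically independent over $K$, so $gh\neq0$ defines a dense open subset of $Y$. For $s$ in this subset, $g_p(s_p)h(s_p)\neq0$ for $\sU$-almost all $p$. Hence $e^{\sU}(s)\leq e_Y+\eps$.

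In the graded case, (\ref{sup}) gives $\|f^{\sU}_s-\lim_{\sU}f_{\eta_p}\|\leq2\sqrt{L\eps}$ on the same subset. As $\eps$ is arbitrary, the claim is proved.

Assertion (2) follows from the claim by Noetherian induction. For (1), let $Z=\{s\mid e^{\sU}(s)\geq a\}$, and let $Y$ be a component of the closure of $Z$. Then $Z$ meets every dense open subset of $Y$, so $e_Y+\eps\geq a$ for every $\eps>0$. Therefore $e^{\sU}\geq e_Y\geq a$ on $Y(K)$, that is, $Y(K)\subset Z$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c1}]
Suppose that no $\Lambda$ works. Then there are primes $p_1<p_2<\cdots$ such that $S(\Fb_{p_j})$ has no partition of the required kind with $\Lambda=j$. Choose $\sU$ containing this set of primes, and apply Theorem~\ref{t2}(2) to $S_K$ with $\eps/2$.

The resulting partition is defined by finitely many polynomials over $K$. By \L o\'s's theorem, it comes from partitions of $S(\Fb_p)$ of bounded complexity, for $\sU$-almost all $p$. By the choice of the $p_j$, for $\sU$-almost all $p$ some part contains two points whose invariants differ by more than $\eps$. These define two $K$-points in one part whose invariants differ by at least $\eps$, a contradiction.
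\end{proof}

\begin{proof}[Proof of Corollary~\ref{c2}]
(1) Let $g_p$ be given by Theorem~\ref{t1}(1) for $\eps=p^{-1/3}$. Let $\Sigma$ be the union, over all $p$, of the sets of points of $\Spec A_h$ with residue field $\F_p$ at which $g_p\neq0$.

Since $\deg g_p\leq Cp^{2/3}$, the polynomial $g_p$ vanishes at $O(p^{r-1/3})$ of the $\F_p$-points. The closed points with $\#k(s)\leq X$ which lie on $h=0$, or whose residue field is not prime, number $O(X^{r+1/2})$. So $\Sigma$ omits $O(X^{r+2/3})$ points with $\#k(s)\leq X$. By the Lang-Weil estimate and the prime ideal theorem, the total number of points with $\#k(s)\leq X$ has the order of $X^{r+1}/\log X$. Hence $\Sigma$ has density one.

(2) Let $E$ be the algebraic closure of $\Q$ in the fraction field of $A$. After inverting an element of $A$, we may assume that $A$ contains a finitely generated ring $B$ with fraction field $E$, and that the fibers of $\Spec A\to\Spec B$ are geometrically integral. This does not change the generic points of $\Spec A/pA$ for large $p$. By (1) and (\ref{sup}), it suffices to prove convergence at the generic points $\eta_b$ of the fibers over $b:B\to\Fb_p$, as $p\to\infty$.

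Fix $\eps>0$, and apply Theorem~\ref{rel} to $B\subset A$. By Zariski density there are $B$-homomorphisms $x_1,\ldots,x_m:A_h\to\overline\Q$, lying over points of the given set, such that no nonzero polynomial of degree at most $C/\eps^2$ vanishes at all the $t(x_i)$. This property is expressed by the nonvanishing of a determinant.

Let $B'\subset\overline\Q$ be a finitely generated ring which contains the images of the $x_i$ and the inverse of this determinant. For large $p$, each $b$ extends to $B'$, and we obtain $\Fb_p$-points $x_{i,b}$ of the fiber over $b$. The polynomial $g$ of Theorem~\ref{rel}(2) cannot vanish at all of them. Therefore
$$e(\eta_b)\leq\min_ie(x_{i,b})\leq e(\eta_b)+\eps.$$
By hypothesis the middle term converges as $p\to\infty$. Since $\eps$ is arbitrary, $e(\eta_b)$ converges too. For density functions, apply the same reasoning to the pointwise inequalities
$$f_{\eta_b}\leq\min_if_{x_{i,b}}\leq f_{\eta_b}+2\sqrt{L\eps}.\qedhere$$
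\end{proof}

\section{Some applications and examples}

\begin{ex}
Let $(R,I)$ be any family over $\Z[t]$, and let $\eps>0$. For large $p$, Theorem~\ref{t1}(2) bounds the number of $t\in\Fb_p$ at which the HK multiplicity exceeds its generic value by more than $\eps$, and the bound does not depend on $p$. In particular, only boundedly many of the $(p-1)/2$ supersingular parameters of the Legendre family can be among them.

An exact constructibility statement cannot be expected. In Monsky's family of plane quartics in characteristic $2$, every algebraic value of the parameter gives a larger HK multiplicity than a transcendental value does ([Mo2]).
\end{ex}

\begin{ex}
Let $S=\Spec A$ have fibers of pure dimension $d$ over $\Z$. Take $R=A\otimes_{\Z}A$, and let $I$ be the ideal of the diagonal. Then $e(s)$ is the HK multiplicity of the local ring of $S_{\Fb_p}$ at $s$. So Corollary~\ref{c1} bounds, uniformly for large $p$, the complexity of the stratification of $S_{\Fb_p}$ by HK multiplicity to any given precision.
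\end{ex}

We next apply Lemma~\ref{blocks} to the equation of a hypersurface. Let $k$ be algebraically closed of characteristic $p$, and let $n\geq2$. Let $F\in k[x_1,\ldots,x_n]$ be nonzero, with $F\in{\mathfrak m}=(x_1,\ldots,x_n)$. By [BST], the formula
$$\phi_F(a/q)=q^{-n}\dim_kk[x]/({\mathfrak m}^{[q]},F^a),\qquad0\leq a\leq q,$$
defines a continuous concave function on $[0,1]$, and $1-\phi_F$ is the $F$-signature function of the pair $(k[[x]],F)$.

We write $\phi_F'$ for the left derivative on $(0,1]$ and for the right derivative at $0$. Again by [BST], $\phi_F'(0)$ is the HK multiplicity of $k[[x]]/(F)$, and $\phi_F'(1)$ is its $F$-signature.

For fixed $p$, the function $\phi_F$ can have infinitely many corners. Its limit as $p\to\infty$ was considered in examples in [BST] and computed for diagonal hypersurfaces in [CSTZ]. The following holds for all reduced hypersurfaces.

\begin{thm}\label{t4}
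If $F$ is squarefree of degree at most $D$, then, for $0\leq\tau\leq\tau'\leq1$,
\begin{equation}\label{c11}
0\leq\phi_F'(\tau)-\phi_F'(\tau')\leq D(D-1)\left(\tau'-\tau+\frac2p\right).
\end{equation}
Let $F_i$ be such polynomials in characteristics $p_i\to\infty$. Then $\phi_{F_i}$ has a convergent subsequence. If $\phi_{F_i}\to\phi$ pointwise, then $\phi$ is differentiable, $\phi'$ is $D(D-1)$-Lipschitz, and $\phi_{F_i}'\to\phi'$ uniformly on $[0,1]$.
\end{thm}

\begin{proof}
Since $k$ is perfect and $F$ is squarefree, the derivative $w=\partial_vF$ in a general direction $v\in k^n$ is prime to $F$. Let $M=k[x]/{\mathfrak m}^{[q]}$. We first check that
\begin{equation}\label{bez}
\dim_kM/(F,w)M\leq D(D-1)q^{n-2}.
\end{equation}
This is clear if $w(0)\neq0$. Otherwise complete $F,w$ to a system of parameters of $k[[x]]$ by linear forms $l_3,\ldots,l_n$. The left side of (\ref{bez}) is at most the colength of $(F,w,l_3^q,\ldots,l_n^q)$ in $k[[x]]$, and B\'ezout's theorem bounds this colength as required.

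Apply Lemma~\ref{blocks} to $u=F$ and the higher derivation $x\mapsto x+Tv$. Here $N(a)$ is the number of Jordan blocks of $F$ on $M$ of size at most $a$. So the chord of $\phi_F$ over $[a/q,(a+1)/q]$ has slope
$$q^{1-n}\bigl(\dim_kM/FM-N(a)\bigr).$$

Put $m=q/p$. For $2\leq j\leq p$, Lucas' theorem gives $\binom{jm-1}{m}\equiv j-1\not\equiv0\pmod p$. By the lemma and (\ref{bez}),
$$N(jm-1)-N\bigl((j-1)m-1\bigr)\leq D(D-1)\,q^{n-1}/p.$$
The same bound holds for $N(m-1)-N(0)$, because $\binom{m-1}{m-1}=1$. Letting $q\to\infty$, we obtain
\begin{equation}\label{step}
\phi_F'\left(\frac{j-1}p\right)-\phi_F'\left(\frac jp\right)\leq\frac{D(D-1)}p,\qquad1\leq j\leq p.
\end{equation}
Since $\phi_F'$ is nonincreasing, (\ref{c11}) follows.

We have $0\leq\phi_F'\leq\phi'_F(0)\leq D$. By (\ref{c11}) and the Arzel\`a-Ascoli argument, every subsequence of $\phi_{F_i}'$ has a further subsequence which converges uniformly to a $D(D-1)$-Lipschitz function. Integrating from $0$ gives the remaining assertions.
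\end{proof}

For $F=x_1x_2$ one has $\phi_F(\tau)=2\tau-\tau^2$, so the Lipschitz constant is attained. The example $F=x_1^2$, with $\phi_F(\tau)=\min(2\tau,1)$, shows that $F$ must be assumed squarefree.

The number $p\,\phi_F(1/p)$ lies between $\phi_F'(1/p)$ and $\phi_F'(0)$. Hence (\ref{step}) also gives, for squarefree $F$,
\begin{equation}\label{first}
0\leq e_{HK}(k[[x]]/(F))-\frac{\dim_kk[x]/({\mathfrak m}^{[p]},F)}{p^{n-1}}\leq\frac{D(D-1)}p.
\end{equation}

To deduce Theorem~\ref{t3} we need the generic value in each characteristic. For $n\leq4$, hypersurfaces with the least possible Hilbert-Kunz function were found in [BC]. In general we compare with the Fermat hypersurface, using the Jordan block decomposition which underlies [HM].

\begin{lemma}\label{generic}
Fix $n\geq3$ and $D\geq2$. In characteristic $p>D$, the HK multiplicities of the generic form of degree $D$ and of $F_0=x_1^D+\cdots+x_n^D$ differ by $O(1/p)$.
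\end{lemma}

\begin{proof}
Let $M=k[x]/{\mathfrak m}^{[p]}$ and $\kappa=n(p-1)/2$. Decompose $M$ into graded Jordan blocks for $F_0$. They have size at most $p$. By the {\em center} of a block we mean the average of its lowest and highest degrees.

\vspace{3pt}
\noindent{\bf Claim}. Each block of size less than $p$ has its center within $c_0=nD/2$ of $\kappa$.
\vspace{3pt}

The blocks of $x_i^D$ on $k[x_i]/(x_i^p)$ have centers within $D/2$ of $(p-1)/2$. A block of size $b\leq p$ may be regarded as the simple tilting $SL_2$-module $T(b-1)$, with $x_i^D$ acting as the raising operator. The degree of a weight vector is then the center of the block plus $D/2$ times its weight.

A tensor product of such modules is a direct sum of indecomposable tilting modules $T(j)$. For $j\geq p-1$, the module $T(j)$ is projective over the first Frobenius kernel, so all its blocks have size $p$. For $j\leq p-2$, it is a single block whose weights are symmetric about $0$. (See [J], Part II, Chapter E.) So the center of a block of size less than $p$ is the sum of the centers of the $n$ factors, which proves the claim.

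For a form $F$ of degree $D$ and an integer $a$, consider the bounded complex
$$C_a(F):\quad\cdots\longrightarrow M_{a-(p-1)D}\xrightarrow{F^{p-1}}M_a\xrightarrow{\ F\ }M_{a+D}\xrightarrow{F^{p-1}}M_{a+pD}\longrightarrow\cdots.$$
Up to a shift it depends only on $a$ modulo $pD$.

Take $F=F_0$. The blocks of size $p$ contribute no homology. Any other block contributes its highest vector to $\ker F/{\rm im}\,F^{p-1}$ and its lowest vector to $\ker F^{p-1}/{\rm im}\,F$. By the claim, homology of the first kind can occur at $M_a$ only if
$$-c_0\leq a-\kappa\leq c_0+pD/2,$$
and homology of the second kind can occur at $M_{a+D}$ only if
$$-c_0-pD/2\leq a-\kappa\leq c_0.$$
Consequently, if $c_0<|a-\kappa|<pD/2-c_0$, then $C_a(F_0)$ is exact at all but at most one term.

For such $a$, each map of $C_a(F_0)$ is adjacent to a term where the complex is exact. At that term the ranks of the two adjacent maps already add up to the dimension of the term. So neither rank can increase when $F_0$ is replaced by the generic form $F$, and neither can decrease.

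It follows that $M/FM$ and $M/F_0M$ have the same dimension in each degree outside $O(1)$ classes modulo $pD$. These classes contain $O(1)$ degrees in $[0,n(p-1)]$, and in each of those degrees both dimensions are $O(p^{n-2})$. The lemma now follows from (\ref{first}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
The coefficients of $F$ generate a polynomial ring over $\Z$, in $r$ variables say. After inverting one coefficient we obtain a family with $d=n-1$, whose base has a single generic point $\eta_p$ modulo $p$. By Lemma~\ref{generic} and [GM], $e(\eta_p)\to\gamma_{n,D}$. The first assertion now follows from Corollary~\ref{c2}(1).

For the second assertion we need the rate $e(\eta_p)=\gamma_{n,D}+O(1/p)$. This can be read from the proof of Lemma~\ref{generic}. Outside the $O(1)$ exceptional degrees, exactness expresses $\dim(M/F_0M)_j$ as an alternating sum of boundedly many dimensions $\dim M_i$. Each of these is a sum of boundedly many binomial coefficients, by the formula $(1-z^p)^n/(1-z)^n$ for the Hilbert series of $M$.

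Thus $[0,np]$ splits into boundedly many intervals, with endpoints $\rho p+O(1)$ for fixed rational numbers $\rho$, on each of which $\dim(M/F_0M)_j$ is a fixed polynomial in $j$ and $p$, apart from $O(1)$ values of $j$. These polynomials have degree at most $n-2$, because the dimensions are $O(p^{n-2})$. Summing over $j$ gives $\dim M/F_0M=\gamma p^{n-1}+O(p^{n-2})$ for a constant $\gamma$. By (\ref{first}) we have $\gamma=\gamma_{n,D}$, and the rate follows.

By Theorem~\ref{t1}(1), the proportion of forms over $\F_p$ which lie in $\Spec A_h$ and satisfy $e(s)-e(\eta_p)>\eps$ is at most $C'/(\eps^2p)$, for a constant $C'$. Hence these jumps contribute at most
$$\int_0^\infty\min\left(1,\frac{C'}{\eps^2p}\right)d\eps=2\sqrt{C'/p}$$
to the average. The forms outside $\Spec A_h$ have proportion $O(1/p)$, and their HK multiplicities are at most $D$. This proves the theorem.
\end{proof}

\section{Appendix}

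The first lemma is the positive characteristic form of an inequality of Waldschmidt and Skoda. The proof is the Frobenius argument used for symbolic powers in [HH].

\begin{lemma}\label{root}
Let $k$ be algebraically closed of characteristic $p$. Suppose that a nonzero $\Delta\in k[t_1,\ldots,t_r]$ vanishes to order at least $m>0$ at each point of a set $\Sigma\subset k^r$. Then some nonzero polynomial of degree at most $r\deg\Delta/m$ vanishes on $\Sigma$.
\end{lemma}

\begin{proof}
Let $Q$ be a power of $p$, and put $j=\lceil rQ/m\rceil$. If ${\mathfrak n}$ is the maximal ideal of a point of $\Sigma$, then $\Delta^j\in{\mathfrak n}^{rQ}\subset{\mathfrak n}^{[Q]}$.

The monomials $t^\alpha$ with $0\leq\alpha_i<Q$ form a basis of $k[t]$ over its subring of $Q$-th powers. Write $\Delta^j=\sum_\alpha g_\alpha^Qt^\alpha$. By the uniqueness of this expression, each $g_\alpha$ lies in ${\mathfrak n}$, and $Q\deg g_\alpha\leq j\deg\Delta$.

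Some $g_\alpha$ is nonzero. So the least degree of a nonzero polynomial vanishing on $\Sigma$ is at most $(r/m+1/Q)\deg\Delta$. Now let $Q\to\infty$.
\end{proof}

\begin{lemma}\label{lip}
For a graded family over a Noetherian ring $A$, there are constants $x_0$ and $L$ such that, for every point $s$ of positive characteristic, the function $f_s$ is supported in $[0,x_0]$ and is $L$-Lipschitz.
\end{lemma}

\begin{proof}
Suppose that $I$ has $\mu\geq1$ homogeneous generators and contains $R_{n_0}$, where $n_0\geq1$. Then $(R_s)_j\subset I_s^{\mu q}\subset I_s^{[q]}$ for $j\geq n_0\mu q$. So, as in [T3], we may take $x_0=n_0\mu$.

By generic flatness and Noetherian induction, the fibers have only finitely many Hilbert polynomials. Let $E$ bound their multiplicities.

Fix $s$ with $\dim R_s=d$, and extend its residue field to an algebraically closed field. Choose a linear form $y\in R_s$ whose annihilator has finite length. Let $J$ be an ideal of $R_s$ generated by homogeneous elements of degrees $\delta_i\geq0$. For all $j$ beyond a bound which does not depend on $J$,
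$$0\leq\dim J_{j+1}-\dim J_j=\dim(J/yJ)_{j+1}\leq\sum_i\dim(R_s/yR_s)_{j+1-\delta_i}.$$

The ring $R_s/yR_s$ has dimension $d-1$ and multiplicity at most $E$. Let $0<x<x'\leq x_0$, and sum the inequality over $\lfloor xq\rfloor\leq j<\lfloor x'q\rfloor$. For both $J=R_s$ and $J=I_s^{[q]}$ we get
$$0\leq\frac{\dim J_{\lfloor x'q\rfloor}-\dim J_{\lfloor xq\rfloor}}{q^{d-1}}\leq\mu Ex_0^{d-2}(x'-x)+o(1)\quad\mbox{as}\quad q\to\infty.$$
The number $f_s(x')-f_s(x)$ is the limit of the difference of these two quantities. Since $f_s$ is continuous, $L=\mu Ex_0^{d-2}$ has the required property.
\end{proof}

\end{document}
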